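\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lm}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\LARGE The minimum size of $k$-extendable\medskip\\ non-bipartite graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
Let $k$ and $n$ be integers with $k\ge 2$ and $n$ even, and let $\eps(n,k)$ be
the least number of edges in a $k$-extendable non-bipartite graph of order $n$.
In 2012, Zhang, Zhang, Lou and Wen conjectured that $\eps(n,k)=(k+1)n/2$ for
all large $n$, and proved this for $k=2$. We prove the conjecture for every
$k$. More precisely, there is an absolute constant $C$ such that the equality
holds for all even $n\ge 4k+C\log k$. This range is best possible apart from
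the logarithmic term, because a theorem of Lou and Yu gives $\eps(n,k)\ge kn$
for $n\le 4k$. The proof adapts a recent method of Fujisawa, in which a Tutte
barrier is excluded by means of odd ears and of the edge cuts around odd cycles.
\end{abstract}

\section{Introduction}
\label{intro}

All graphs here are finite and simple, and logarithms are natural. A connected
graph of order at least $2k+2$ is \textit{$k$-extendable} if it has a perfect
matching and each of its matchings with $k$ edges is contained in a perfect
matching. For even $n\ge 2k+2$, we write $\eps(n,k)$ for the minimum number of
edges in a $k$-extendable non-bipartite graph of order $n$.
\medskip

A basic extremal question about matching extension is how few edges a
$k$-extendable graph can have. The paper that introduced the notion already
contains a lower bound.

\begin{thm}[Plummer \cite{Pl}]
\label{Pl}
Every $k$-extendable graph is $(k+1)$-connected.
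\end{thm}

Thus a $k$-extendable graph of order $n$ has at least $(k+1)n/2$ edges, with
equality exactly when it is $(k+1)$-regular. Zhang, Zhang, Lou and Wen
\cite{ZZLW} showed that bipartite graphs attain this bound. For non-bipartite
graphs they settled the cases $k=1$ and $k=2$, and proposed a general answer.

\begin{thm}[Zhang, Zhang, Lou and Wen \cite{ZZLW}]
\label{ZZLW}
For every even $n\ge 14$, $\eps(n,2)=3n/2$.
\end{thm}

\begin{conj}[Zhang, Zhang, Lou and Wen \cite{ZZLW}]
\label{conj}
For every $k\ge 2$, $\eps(n,k)=(k+1)n/2$ for all sufficiently large even $n$.
\end{conj}

To our knowledge, the conjecture has been open for every $k\ge 3$. Some
condition on $n$ is needed, since non-bipartite graphs of small order require
about twice as many edges.

\begin{thm}[Lou and Yu \cite{LY}]
\label{LY}
Every $k$-extendable non-bipartite graph of order at most $4k$ is $2k$-connected.
\end{thm}

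Our main result proves Conjecture \ref{conj}, and shows that the conjectured
value is reached almost as soon as Theorem \ref{LY} ceases to apply.

\begin{thm}
\label{main}
There is an absolute constant $C$ such that, for every integer $k\ge 2$ and
every even integer $n\ge 4k+C\log k$, there is a $(k+1)$-regular
$k$-extendable non-bipartite graph of order $n$. Hence $\eps(n,k)=(k+1)n/2$.
\end{thm}

Our starting point is a recent paper of Fujisawa \cite{Fu}. An \textit{odd ear}
of a vertex set $U$ is a path of odd length that meets $U$ exactly in its ends,
or an odd cycle that meets $U$ in one vertex. Let $\lambda_{oc}(G)$ be the
least number of edges whose removal separates an odd cycle of $G$ from another
cycle. The following is the case of his results that concerns
$(k+1)$-regular graphs and matchings with $k$ edges.

\begin{thm}[Fujisawa \cite{Fu}]
\label{Fu}
Let $k\ge 2$, and let $G$ be a $(k+1)$-regular graph of even order with
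$\lambda_{oc}(G)\ge (2k-1)k$. If $M$ is a matching with $k$ edges and $V(M)$
has $k^2$ edge-disjoint odd ears, then $M$ extends to a perfect matching.
\end{thm}

The idea of its proof is that the edge count at a Tutte barrier of a regular
graph has very little slack. Components with an odd cycle use up the slack
through their edge cuts, and when there are no such components the odd ears use
it up. Theorem \ref{Fu} itself cannot reach orders linear in $k$ (see Section
\ref{relation}). We keep its two mechanisms, but count vertices as well as
edges, and apply each mechanism in its own range of $n$.

\begin{thm}
\label{large}
Let $k\ge 3$ and let $n\ge 10^4k$ be even. Then there is a $(k+1)$-regular
$k$-extendable non-bipartite circulant graph of order $n$.
\end{thm}

\begin{thm}
\label{small}
There are constants $k_0$ and $C_0$ such that, if $k\ge k_0$ and $n$ is even
with $4k+C_0\log k\le n\le 10^4k$, then there is a $(k+1)$-regular
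$k$-extendable non-bipartite graph of order $n$.
\end{thm}

Theorem \ref{main} follows from Theorems \ref{Pl}, \ref{ZZLW}, \ref{large} and
\ref{small} on choosing $C\ge C_0$ with $C\log 2\ge 10^4k_0$. We have not tried
to optimize the constants.
\medskip

Section \ref{proof} contains the proofs of Theorems \ref{large} and
\ref{small}. Section \ref{relation} compares them with earlier work, and
Section \ref{sharp} discusses how far Theorem \ref{main} is sharp.
\medskip

For $Y\subseteq V(G)$, let $N(Y)$ be the set of all vertices with a neighbor in
$Y$; note that $N(Y)$ may meet $Y$. We write $N_H(Y)$ for the same set in a
subgraph $H$, and $\partial Y$ for the set of edges with exactly one end in
$Y$. Components are identified with their vertex sets. With $k$ fixed, we call
an independent set $I$ \textit{safe} if
\[
|N(I)|\ge |I|+2k,\quad\text{or}\quad
N(I)\text{ contains an independent set of size }|I|+k .
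\]

\section{Proof of Theorems \ref{large} and \ref{small}}
\label{proof}

\subsection{Barriers}

Both proofs start from the following form of Tutte's theorem.

\begin{lm}
\label{barrier}
Let $G$ be a graph of even order, and let $M$ be a matching with $k$ edges that
does not extend to a perfect matching. Then there is a set $X\supseteq V(M)$
such that the set $\D$ of components of $G-X$ has the following properties.
\begin{itemize}
\item[\textup{(i)}] Each member of $\D$ has odd order, and either is a single
vertex or contains an odd cycle.
\item[\textup{(ii)}] $|\D|\ge 2$ and $|X|\le |\D|+2k-2$.
\item[\textup{(iii)}] If $I$ is a union of at least $|\D|-1$ single-vertex
members of $\D$, then $I$ is not safe.
\end{itemize}
\end{lm}

\begin{proof}
By the Gallai--Edmonds theorem (see \cite[Theorem 2.2.3]{Di}), the graph
$G-V(M)$ has a vertex set $S$ whose removal leaves more than $|S|$ components,
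all of them factor-critical. Put $X=S\cup V(M)$. A factor-critical graph has
odd order, and it is non-bipartite unless it is a single vertex. This gives
(i). By parity $|\D|\ge|S|+2$, which gives (ii).

In (iii) we have $N(I)\setminus V(M)\subseteq S$, and so
$|N(I)\setminus V(M)|<|I|$. But $M$ covers $2k$ vertices in all, and at most
$k$ vertices of any independent set. Hence $I$ is not safe.
\end{proof}

\subsection{Proof of Theorem \ref{large}}

Put $d=k+1\ge 4$, so that $n\ge 7500d$. Let $u=12d-1$, $w=u-(d-3)$ and
\[
R=\{-(d-3),\,-(d-5),\,\ldots,\,d-5,\,d-3\}\cup\{-w,\,w\},
\]
where the first set is an arithmetic progression with difference $2$ and $d-2$
terms. Let $G$ be the graph on $\Z_n$ in which $x$ and $y$ are adjacent when
$y-x\in n/2+R$. It is $d$-regular, and $N(Y)=Y+n/2+R$. Both $2$ and the odd
number $u$ are differences of elements of $R$, so any two vertices are joined
by a walk of even length. Hence $G$ is connected and non-bipartite.

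In this subsection, \textit{distance} means distance along the cycle
$0,1,\ldots,n-1$. Adjacent vertices of $G$ are at distance at least $n/2-w$,
and vertices with a common neighbor are at distance at most $2w<2u$. A
\textit{chain} is a sequence in which consecutive terms are at distance at most
$2u$. A set is \textit{long} if it contains a chain whose ends are at distance
at least $n/4$. Every odd cycle $v_0v_1\ldots v_{2j}v_0$ of $G$ is long, as the
chain $v_0,v_2,\ldots,v_{2j}$ shows.

\begin{claim}
\label{long}
If $Y$ and $Z$ are long sets, possibly equal, with $N(Y)\cap Z=\emptyset$, then
$|N(Y)|\ge |Y|+3d$.
\end{claim}

\begin{proof}
Let
\[
W=Y+R+(d-3),\qquad W_0=Y+\{0,2,\ldots,2(d-3)\},\qquad T=W\setminus Y .
\]
Then $Y\subseteq W_0\subseteq W$, $Y+u\subseteq W$ and $|T|=|N(Y)|-|Y|$. The set
$Z'=Z+n/2+(d-3)$ is long and disjoint from $W$. Suppose that $|T|<3d$.

Call $x$ a \textit{break} if exactly one of $x$ and $x+2$ lies in $W_0$. If
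$x\in W_0$ and $x+2\notin W_0$, then $x=y+2(d-3)$ for some $y\in Y$, and none
of $y+2,y+4,\ldots,y+2(d-3)$ lies in $Y$. These $d-3$ elements belong to $T$,
and different such $x$ give disjoint subsets of $T$. So there are fewer than
$3d/(d-3)\le 12$ breaks in $W_0$. Equally many breaks lie outside $W_0$, and
hence there are at most $22$ breaks.

Every long set has an element at distance more than $2u$ from all breaks.
Otherwise the short arcs between consecutive terms of its chain would cover at
least $n/4$ points, all within distance $3u$ of a break, whereas
$22(6u+1)<n/4$. Choose such elements $y\in Y$ and $z\in Z'$. Then
\begin{equation}
\label{inout}
y+e\in W_0\quad\text{and}\quad z+e\notin W_0
\qquad\text{for every even integer $e$ with } |e|\le 2u .
\end{equation}

Let $\delta\in\{0,\ldots,n-1\}$ represent $z-y$, and choose an integer $h\ge0$
with $h\equiv\delta\pmod 2$ and $|hu-\delta|\le u$. Since $u$ is odd,
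$hu-\delta$ is even. For $0\le i<6d$, consider the sequence
\[
y+2i,\quad y+2i+u,\quad\ldots,\quad y+2i+hu .
\]
By (\ref{inout}) it starts in $W_0$ and ends outside $W_0$. So it has a term
$x\in W_0$ whose successor $x+u$ is not in $W_0$. If $x\notin Y$ then $x\in T$,
and if $x\in Y$ then $x+u\in T$. Thus each of the $6d$ sequences meets $T$.
The integers $2i+ju$, where $0\le i<6d$ and $0\le j\le h$, are distinct and lie
in $[0,2n)$. Hence no element of $\Z_n$ occurs more than twice in these
sequences, and $|T|\ge 3d$, a contradiction.
\end{proof}

\begin{claim}
\label{safe}
Every non-empty independent set $I$ of $G$ is safe.
\end{claim}

\begin{proof}
If $I$ is long, apply Claim \ref{long} with $Y=Z=I$. Otherwise, divide $I$ into
parts, two vertices being in the same part when a chain in $I$ joins them.
Different parts have disjoint neighborhoods. The distances within a part $J$
are less than $n/4$, so $J$ lies in an arc of length less than $n/4$. Hence
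$N(J)$ lies in an arc of length less than $n/4+2w<n/2-w$, and is independent.
Moreover, the sum $J+R$ can be computed in the integers, so
$|N(J)|\ge |J|+|R|-1=|J|+k$. If there is one part, then $N(I)$ is an
independent set of size at least $|I|+k$. If there are two or more, then
$|N(I)|\ge|I|+2k$.
\end{proof}

Clearly $G$ has a matching with $k$ edges. Suppose that one such matching does
not extend, and take $X$ and $\D$ as in Lemma \ref{barrier}. Let
$D_1,\ldots,D_q$ be the members of $\D$ with more than one vertex. By Lemma
\ref{barrier}(iii) and Claim \ref{safe}, we have $q\ge 2$. Each $D_i$ contains
an odd cycle and is therefore long. Claim \ref{long}, applied to $D_i$ and
another $D_j$, gives $|\partial D_i|\ge|N(D_i)|-|D_i|\ge 3d$. Counting the
edges that enter $X$, we obtain
\[
d|\D|+2dq\le\sum_{D\in\D}|\partial D|\le d|X|\le d(|\D|+2k-2),
\]
and so $q\le k-1$.

Let $Y$ be the union of all members of $\D$ other than $D_q$. Then $Y$ is long,
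$N(Y)\cap D_q=\emptyset$, and $N(Y)\subseteq X\cup D_1\cup\cdots\cup D_{q-1}$.
Therefore
\[
|N(Y)|-|Y|\le |X|-(|\D|-q)\le q+2k-2<3d,
\]
contrary to Claim \ref{long}. This proves Theorem \ref{large}. \qed

\subsection{Bipartite graphs with ears}

For smaller orders we take a bipartite graph and add slightly more than $k$
disjoint edges inside each partite set. These are odd ears of length one. The
setting is as follows.

Let $G$ be the edge-disjoint union of a $k$-regular bipartite spanning subgraph
$H$ and a perfect matching $P$. The partite sets $A$ and $B$ of $H$ are the
\textit{sides}, and an edge of $P$ with both ends on the same side is an
\textit{ear}. The ends of the ears are partitioned into \textit{classes}, each
contained in one side. The classes are arranged in \textit{opposite} pairs, and
every ear joins two opposite classes. Note that if a vertex lies in a class,
then all its edges to the other side belong to $H$.

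\begin{lm}
\label{ears}
Let $G$ be as above, and let $t$ be a positive integer with $4t\le k$. Suppose
that the following hold.
\begin{itemize}
\item[\textup{(A)}] Each side contains at least $k+3t$ ears.
\item[\textup{(B)}] No vertex has $H$-neighbors in two opposite classes.
\item[\textup{(C)}] No vertex has exactly one $H$-neighbor in some class.
\item[\textup{(D)}] If $v$ and $v'$ are distinct vertices on the same side and
do not lie in opposite classes, then $N_H(\{v,v'\})$ contains an independent
set of $G$ of size $k+4t$.
\item[\textup{(E)}] There is an edge of $H$ between any $t$ vertices of $A$ and
any $t$ vertices of $B$.
\end{itemize}
Then $G$ is $k$-extendable and non-bipartite.
\end{lm}

\begin{proof}
A triangle of $G$ would consist of an ear and two edges of $H$, so by (B) there
is none. We use (E) in the following form.
\begin{itemize}
\item[($*$)] If $T$ consists of $t$ vertices of one side, then fewer than $t$
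ears of the other side have an end outside $N(T)$.
\end{itemize}
Each component of $G$ has at least $k\ge t$ vertices on each side, so $G$ is
connected by (E). If $G$ had a proper $2$-coloring, then one color would be
given to a set $T$ of $t$ vertices of one side. By (A) and ($*$), some ear would
have both ends in $N(T)$, and these ends would have the same color. Hence $G$
is non-bipartite.

Suppose that some matching with $k$ edges does not extend, and take $X$ and
$\D$ as in Lemma \ref{barrier}.

\begin{claim}
\label{few}
At most $k-1$ ears have both ends in $X$.
\end{claim}

\begin{proof}
Let $p$ be the number of such ears. Each member of $\D$ has odd order, and so
sends an edge of $P$ to $X$. As $P$ is a matching, $|\D|+2p\le|X|$. Now apply
Lemma \ref{barrier}(ii).
\end{proof}

\begin{claim}
\label{tiny}
Some union $Y$ of at least $|\D|-1$ members of $\D$ has fewer than $t$ vertices
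on each side.
\end{claim}

\begin{proof}
We first show that
\begin{itemize}
\item[($**$)] no union $Y_0$ of members of $\D$ has at least $t$ vertices on one
side and fewer than $2t$ vertices on the other.
\end{itemize}
Indeed, for such a union, (A) and ($*$) give at least $(k+3t)-t-2t=k$ ears with
both ends in $N(Y_0)\setminus Y_0\subseteq X$, contrary to Claim \ref{few}.

Call a member of $\D$ \textit{big} if it has at least $t$ vertices on some
side. By ($**$), it then has at least $t$ vertices on both sides. If $D$ and
$D'$ were both big, then by (A) and ($*$) at least $k+t$ ears would have both
ends in $N(D)\cap N(D')\subseteq X$, again contrary to Claim \ref{few}. So at
most one member is big.

Let $Y$ be the union of the members that are not big. Suppose that $Y$ has at
least $t$ vertices on some side, and take a minimal family of these members
whose union still has at least $t$ vertices on some side. That union has fewer
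than $2t$ vertices on each side, contrary to ($**$).
\end{proof}

Let $Y$ be as in Claim \ref{tiny}. Then $Y\ne\emptyset$ and $|\D|\le|Y|+1$.
Since $N(Y)\subseteq X\cup Y$, Lemma \ref{barrier}(ii) gives
\begin{equation}
\label{NY}
|N(Y)|\le 2|Y|+2k-1<2k+4t .
\end{equation}
Any two distinct vertices on the same side have together at least $k+4t$
neighbors in $H$. This is (D) if they do not lie in opposite classes, and
follows from (B) and $k\ge 4t$ if they do. So if $Y$ meets both sides and
$|Y|\ge3$, then $|N(Y)|\ge (k+4t)+k$, contrary to (\ref{NY}).

Thus either $Y$ lies in one side, or $Y$ has exactly one vertex on each side.
In both cases $G[Y]$ has maximum degree at most one. Its components have odd
order, so $Y$ is independent. We show that $Y$ is safe, which contradicts Lemma
\ref{barrier}(iii).

Suppose first that $Y$ lies in one side. If $|Y|=1$, then $N(Y)$ is an
independent set of size $k+1$. If two vertices of $Y$ do not lie in opposite
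classes, then $Y$ is safe by (D), since $|Y|<t$. Otherwise $Y$ consists of two
vertices in opposite classes. By (B) they have $2k$ neighbors in $H$, and their
ears supply two more, so $|N(Y)|=2k+2$.

Suppose next that $Y=\{a,b\}$ with $a\in A$ and $b\in B$. If $a$ and $b$ have no
common neighbor, then $|N(Y)|=2k+2$. Otherwise we may assume by symmetry that
they have a common neighbor $z\in B$. Then $bz$ is an ear and $az\in E(H)$. By
(C), the class of $z$ contains another neighbor $z'$ of $a$. We have
$N(b)=N_H(b)\cup\{z\}$, so $z'\notin N(b)$. The vertex $z'$ is not adjacent to
$z$, which lies in the same class, and by (B) it has no neighbor in $N_H(b)$.
As $G$ is triangle-free, $N(b)\cup\{z'\}$ is an independent subset of $N(Y)$ of
size $k+2$. Hence $Y$ is safe in every case.
\end{proof}

\subsection{Proof of Theorem \ref{small}}

We construct at random a graph that satisfies the hypotheses of Lemma
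\ref{ears}. Put $\tau=10^4$, and write
\[
n=4\tau\mu+2\rho\quad(0\le\rho<2\tau),\qquad x=\tau\mu-k,\qquad
s=\lceil 5\tau\log n\rceil,\qquad t=2\tau(s+1).
\]
Since $n\le\tau k$, we have $t=O(\log k)$ and $\mu\le k/4$. Also
$x\ge\frac{C_0}{4}\log k-\tau$. We choose $C_0$ and then $k_0$ so large that
$x>0$, whence $\mu>k/\tau$, and
\begin{equation}
\label{param}
L:=\min\{x,\mu\}-4\tau\ge 24\tau t .
\end{equation}
In particular $\mu>2\tau$ and $k\ge 4t$.

Let $r=\lfloor k/\mu\rfloor$, so that $4\le r\le\tau-1$. Fix numbers
$r_i\in\{r,r+1\}$, for $i\in\Z_\mu$, with sum $k$. At least $\min\{x,\mu\}$ of
them are less than $\tau$: exactly $x$ are if $r=\tau-1$, and all are otherwise.

The side $A$ consists of \textit{cells} $A_i$ $(i\in\Z_\mu)$ and \textit{spare}
vertices $a_1,\ldots,a_\rho$. The side $B$ consists of cells $B_j$
$(j\in\Z_\mu)$ and spare vertices $b_1,\ldots,b_\rho$. Each cell is the union of
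two opposite classes of size $\tau$. The matching $P$ consists of a perfect
matching between the two classes of each cell, together with the edges
$a_\ell b_\ell$ for $1\le\ell\le\rho$. There are $n$ vertices in all.

The graph $H$ is built from independent random experiments, one for each
$(i,j)\in\Z_\mu^2$. We call this experiment the \textit{block} $(i,j)$.
\begin{itemize}
\item[(a)] Pair the two classes of $A_i$ with the two classes of $B_j$, in one
of the two possible ways, each with probability $1/2$. Between each two paired
classes, independently place a uniformly random $r_{j-i}$-regular bipartite
graph.
\item[(b)] If $j-i=\ell$ with $1\le\ell\le\rho$, the block is \textit{special}.
In this case choose one of the two graphs from (a) uniformly, and in it a
uniformly random matching with $r_i$ edges. Delete these edges, join $a_\ell$
to their ends in $B_j$, and join $b_\ell$ to their ends in $A_i$.
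\end{itemize}
The matching in (b) exists, since a regular bipartite graph of positive degree
has a perfect matching and $r_i\le\tau$. Step (b) does not change the degree of
any vertex of a cell, and every spare vertex receives $\sum_i r_i=k$ edges.
Hence $H$ is $k$-regular, and $G=H\cup P$ is $(k+1)$-regular.

Each side contains $k+x\ge k+3t$ ears, so (A) holds. The $H$-neighbors of a
vertex in a cell of the other side are determined by a single block. They lie
in one class, and there are at least $r-1\ge 3$ of them. So (B) and (C) hold as
well.

\begin{claim}
\label{D}
Condition \textup{(D)} fails with probability less than $1/n$.
\end{claim}

\begin{proof}
Fix distinct $v,v'\in A$ that do not lie in opposite classes; the argument for
$B$ is the same. The neighbors of $v$ in $B_j$ are determined by the block
$(i,j)$ if $v\in A_i$, and by the block $(j-\ell,j)$ if $v=a_\ell$. The same
applies to $v'$. Call $j$ \textit{useful} if
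\begin{itemize}
\item for each of $v,v'$ that is not spare, its block for $B_j$ is not special,
and
\item the number of neighbors of $v$ in $B_j$, which is then not random, is
less than $\tau$.
\end{itemize}
At least $\min\{x,\mu\}-2\rho\ge L$ indices are useful. For a useful $j$, let
$z_j$ be the first non-neighbor of $v$, in some fixed order, in the class of
$B_j$ that contains the neighbors of $v$.

If $v$ and $v'$ use different blocks for $B_j$, then $z_j$ is independent of the
block of $v'$. The law of that block is invariant under the permutations of
$B_j$ that preserve or exchange its classes. So $z_j$ is adjacent to $v'$ with
probability at least $r/(2\tau)\ge1/\tau$. If they use the same block, then it
is not special and $v,v'$ lie in the same class. Given the neighbors of $v$,
the vertex $z_j$ has at least $r$ neighbors among the other $\tau-1$ vertices
of that class, and by symmetry $v'$ is one of them with probability at least
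$1/\tau$.

For different $j$ these events depend on disjoint sets of blocks, so they are
independent. By Chernoff's bound and (\ref{param}), the probability that fewer
than $L/(2\tau)$ of them occur is at most
$e^{-L/(8\tau)}\le e^{-3t}\le n^{-3}$. Suppose that at least
$L/(2\tau)\ge 4t$ of them occur, and add the corresponding vertices $z_j$ to
$N_H(v)$. The resulting subset of $N_H(\{v,v'\})$ has at least $k+4t$ vertices.
It lies in $B$ and meets only one class of each cell, so it is independent in
$G$. There are fewer than $n^2$ choices of $(v,v')$, and the claim follows.
\end{proof}

\begin{claim}
\label{E}
Condition \textup{(E)} fails with probability less than $1/n$.
\end{claim}

\begin{proof}
Any $t$ vertices of one side meet at least $s$ cells. So it suffices to consider
sets $T\subseteq A$ and $U\subseteq B$, each consisting of $s$ vertices from $s$
different cells. The pairs in $T\times U$ belong to different blocks, and at
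least $s(s-2\tau)\ge s^2/2$ of these blocks are not special. Each pair in a
non-special block is an edge with probability at least $r/(2\tau)\ge 2/\tau$.
Hence there is no edge between $T$ and $U$ with probability at most
$e^{-s^2/\tau}\le n^{-5s}$. There are at most $n^{2s}$ choices of $T$ and $U$.
\end{proof}

By Claims \ref{D} and \ref{E}, some outcome satisfies (A)--(E). Lemma
\ref{ears} now completes the proof of Theorem \ref{small}. \qed

\section{Relationship with earlier results}
\label{relation}

For $k\ge4$, a non-bipartite graph $G$ that satisfies the hypothesis of Theorem
\ref{Fu} has more than $k(k+1)$ vertices. To see this, let $K$ be a shortest odd
cycle, of length $g$. It is induced, and $G-V(K)$ has minimum degree at least
$2$, since no vertex has more than three neighbors on $K$. Hence
$(k-1)g\ge\lambda_{oc}(G)\ge(2k-1)k$, and $g>2k$. Now no vertex has more than
two neighbors on $K$, so $2|V(G)|\ge(k+1)g>2k(k+1)$. Thus Theorem \ref{Fu} does
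not apply in the linear range. The edge count at the end of the proof of
Theorem \ref{large} is the one in \cite{Fu}, used only to bound the number of
non-bipartite components. Claim \ref{few} takes the place of the count of odd
ears in \cite{Fu}.
\medskip

Examples of certain special orders can be read off from known results.
Gy\H{o}ri and Plummer \cite{GP} proved that the Cartesian product of a
$k_1$-extendable graph and a $k_2$-extendable graph is
$(k_1+k_2+1)$-extendable. For $k\ge4$, the product of a cubic graph from
Theorem \ref{ZZLW} with a $(k-2)$-regular $(k-3)$-extendable bipartite graph is
therefore $(k+1)$-regular, $k$-extendable and non-bipartite. The orders obtained
in this way are multiples of $4$ and are at least $28(k-2)$. Very recently,
$k$-extendable non-bipartite graphs of \emph{minimum} degree $k+1$ were
constructed in \cite{MD} for every $k\ge2$ and every even $n\ge4k+2$. Conjecture
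\ref{conj} requires that every vertex have this degree.
\medskip

The device of joining two vertices on the same side of a bipartite graph when
their neighborhoods are almost complementary is not new. It appears in the
Clebsch graph and in the Ramsey--Tur\'an construction of Bollob\'as and
Erd\H{o}s \cite{BE}. In Lemma \ref{ears} we group such vertices into classes;
this is what makes a pair of vertices on different sides safe.

\section{Sharpness}
\label{sharp}

The hypothesis $k\ge2$ in Theorem \ref{main} is necessary, because a connected
$2$-regular graph of even order is bipartite. For $k\ge2$, let $n_0(k)$ be the
least even integer such that $\eps(n,k)=(k+1)n/2$ for all even $n\ge n_0(k)$.
Theorem \ref{LY} gives $\eps(4k,k)\ge4k^2>2k(k+1)$. Together with Theorem
\ref{main}, this yields
\[
4k+2\le n_0(k)\le 4k+O(\log k).
\]
In particular, the coefficient $4$ cannot be lowered, and $n_0(k)/k\to4$.
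\medskip

For $n\le 4k$ the value of $\eps(n,k)$ follows from earlier work. If
$2k+2\le n\le4k-2$, then a non-bipartite graph of order $n$ is $k$-extendable if
and only if it is $2k$-factor-critical \cite{ZWL}, and the minimum size of such
a graph is $(2k+1)n/2$ \cite{ZZLW}. If $n=4k$, the bound $kn$ from Theorem
\ref{LY} is attained by two copies of $K_{2k}$ joined by a perfect matching.
Indeed, suppose that a matching with $k$ edges uses $j$ of the joining edges.
If $j$ is even, it extends inside the two cliques. If $j$ is odd, at least
$2k-j-2(k-j)=j$ joining edges are disjoint from it, and after adding one of
them we are in the even case. Consequently, for every $k\ge2$,
\[
\eps(n,k)=
\begin{cases}
(2k+1)n/2 & \text{if } 2k+2\le n\le 4k-2,\\
kn & \text{if } n=4k,\\
(k+1)n/2 & \text{if } n\ge 4k+C\log k .
\end{cases}
\]

\section{Conclusion}

We have proved the conjecture of Zhang, Zhang, Lou and Wen, and have located the
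order from which it holds up to an additive $O(\log k)$. For each $k$, the
minimum size of a $k$-extendable non-bipartite graph is now known for all but
$O(\log k)$ orders. Across these orders, the least possible average degree falls
from $2k$ to $k+1$.
\medskip

Our argument does not determine $\eps(n,k)$ inside this window, and we do not
know whether the logarithmic term is necessary. It would be interesting to
decide whether $n_0(k)-4k$ is bounded.

\end{document}
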